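\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\qlz}{q^{\mathrm{LZ78},\Pi}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Codelength Correspondence for LZ78-based Sequential Probability Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Weissman studied the sequential probability assignments obtained by running a Bayesian mixture at each node of the LZ78 prefix tree. Their main theorem states that, for every prior of full support, the log loss differs from the LZ78 codelength by $o(n)$, uniformly over sequences of length $n$. We give a short, self-contained proof. The probability of a sequence is bounded from above by one application of the arithmetic-geometric mean inequality, and from below by one telescoping product. No entropy estimate and no comparison between priors is needed. The same bounds show in a few more lines that these assignments are universal with respect to finite-state models.
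\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} LZ78 algorithm of Ziv and Lempel \cite{ZL78} cuts a sequence into $C$ phrases and describes it with about $C\log C$ bits. Langdon \cite{Langdon} observed that the algorithm can be read as a sequential probability assignment (SPA) driven by counts on the tree of phrases. Models of this kind were later used for gambling \cite{Feder} and prediction \cite{FMG} on individual sequences.

Sagan and Weissman \cite{SW} placed these models in a larger family, in which every node of the tree runs a Bayesian mixture under a prior $\Pi$. Their main theorem \cite[Section III-E]{SW} is that the log loss equals $C\log C+o(n)$, uniformly over all sequences, whenever $\Pi$ has full support. From it they deduce universality with respect to finite-state SPAs \cite[Section V]{SW}. The family is studied as a class of sources in \cite{SDHW}, and \cite{Ding} allows more general SPAs at the nodes.

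The proof in \cite{SW} is indirect. It first evaluates the loss for one Dirichlet prior, using Stirling's formula. It next shows that any mixture of full support attains the empirical entropy, by covering a trimmed simplex and bounding relative entropy by $\chi^2$ divergence. It then sums the errors over the tree, dividing the time indices into three classes, and finally compares the given prior with the Dirichlet one. The bound on the number of phrases is taken from \cite{ZL78}. Universality further requires the converse theorem of \cite{ZL78} and the equivalence of finite-state log loss, Markov log loss and finite-state compressibility.

In this paper, we bound the probability of the sequence directly. Once the parameters at the nodes are fixed, this probability is a product over the $C$ phrases. Distinct phrases cannot all be likely, so the product is never much larger than $C^{-C}$. On the other hand, the final counts on the tree supply parameters under which every phrase has probability at least $1/C$, and the prior puts enough mass on parameters that are almost as good. These two observations prove the theorem under its original hypothesis. The first also gives the bound on the number of phrases and the comparison with finite-state SPAs, so no outside result on LZ78 is used. We know of no shorter proof for general priors.

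The ingredients have a history. Our upper bound is a form of Ziv's inequality; see \cite{PWZ} and \cite[Section 13.5.2]{CT}. The textbook proof sorts the phrases by length and state, applies Jensen's inequality, and bounds the entropy of the lengths by that of a geometric distribution. We merge these steps by using geometric weights from the start. Ratios of counts that telescope along a phrase go back to \cite{Langdon,Feder}. In \cite{SW} they are running counts and serve to analyze one prior, whereas here they are final counts and serve for all priors. The description of the SPA by independent parameters at the nodes appears in \cite{SW,SDHW}. Restricting a mixture to a set of good parameters is a standard device, also used in \cite{SW}. We restrict to a one-sided multiplicative neighborhood, so the boundary of the simplex needs no separate treatment. Our contribution is the direct argument that these ingredients allow.

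Section~\ref{sec:notation} fixes notation. Section~\ref{sec:family} recalls the LZ78 family and states the main theorem, and Section~\ref{sec:universal} derives universality. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:main} contains the full proof of the main theorem, and Appendix~\ref{app:further} gives two by-products.

\section{Notation and Conventions}\label{sec:notation}
\textbf{Sequences}. The alphabet $\Acal$ has finite size $A$. The set of finite words is $\Acal^*$, the empty word is $\emptyset$, and $|u|$ is the length of $u$. Concatenation is written by juxtaposition. The first $i$ symbols of a word $u$ form $u^i$, with $u^0=\emptyset$, and the first $n$ symbols of an infinite sequence $\xv$ form $x^n$.

\textbf{Probability}. The simplex of probability mass functions (PMFs) on $\Acal$ is $\Mcal(\Acal)$, and $\theta[a]$ is the mass that $\theta$ gives to $a$. Inequalities between vectors are coordinatewise. A prior $\Pi$ is a probability measure on $\Mcal(\Acal)$. It has full support, written $\supp(\Pi)=\Mcal(\Acal)$, if every nonempty relatively open subset of the simplex has positive mass.

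\textbf{Log loss}. An SPA $q$ specifies a PMF $q(\cdot|x^{t-1})$ for every past $x^{t-1}$. We put $q(x^n)=\prod_{t=1}^n q(x_t|x^{t-1})$ and call $\log(1/q(x^n))$ the log loss. Logarithms are to base $2$.

\section{The LZ78 Family and Its Log Loss}\label{sec:family}
\subsection{Review: LZ78 Parsing}
LZ78 reads $x^n$ from left to right. Each new phrase is the shortest nonempty prefix of the unread input that is not already a phrase. Let $\Zcal=\Zcal(x^n)$ consist of $\emptyset$ and the completed phrases. These are the nodes of the prefix tree. Let $C=C(x^n)=|\Zcal|$. Then
\[
x^n=Z_1Z_2\cdots Z_C,
\]
where $Z_1,\dots,Z_{C-1}$ are the completed phrases and $Z_C\in\Zcal$ is the unfinished, possibly empty, remainder. We call all $C$ words phrases. For example, \texttt{01010001101} is parsed as \texttt{0,1,01,00,011,01}, with $C=6$. Two properties follow at once from the parsing rule:
\begin{itemize}
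\item[] (P1) No word occurs more than twice in the list $Z_1,\dots,Z_C$.
\item[] (P2) The prefixes of the phrases are exactly the $C$ words of $\Zcal$.
\end{itemize}
Other conventions for counting $\emptyset$ and the remainder change $C$ by at most one, and hence change $C\log C$ by $O(\log n)$. They do not affect the limit in Theorem~\ref{thm:main}.

The \emph{context} $z_t\in\Zcal$ of $x_t$ is the part of its phrase that precedes it, and is determined by $x^{t-1}$. We write $\Ycal\{x^n,z\}$ for the subsequence of $x^n$ formed by the symbols with context $z$.

\subsection{Review: The LZ78 Family of SPAs}
\begin{construction}[LZ78 SPA \cite{SW}]
For a prior $\Pi$ of full support, let
\[
q^\Pi(y^m)=\int\prod_{i=1}^m\theta[y_i]\,d\Pi(\theta)>0
\]
be the Bayesian mixture. The LZ78 SPA applies it to the earlier symbols that share the current context:
\[
\qlz(a|x^{t-1})=\frac{q^\Pi(ya)}{q^\Pi(y)},\qquad\text{where } y=\Ycal\{x^{t-1},z_t\}.
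\]
\end{construction}

\subsection{Correspondence of Log Loss and Codelength}
The limit \eqref{eq:limit} below is the main theorem of \cite{SW}. We obtain it from a pair of bounds that hold at every length.

\begin{theorem}\label{thm:main}
Let $\supp(\Pi)=\Mcal(\Acal)$. For each $\beta\in(0,1)$ there is $\delta=\delta(\Pi,\beta)>0$ such that, for all $n$ and all $x^n$,
\begin{equation}\label{eq:sandwich}
\delta^{C}\beta^{n}\;\le\;C^C\,\qlz(x^n)\;\le\;\Big(\frac{2}{1-\beta}\Big)^{C}\beta^{-n}.
\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\max_{x^n}\left|\frac1n\log\frac{1}{\qlz(x^n)}-\frac{C(x^n)\log C(x^n)}{n}\right|=0.
\end{equation}
\end{theorem}

\noindent\emph{Proof sketch (full proof in Appendix~\ref{app:main}):}
Draw an independent PMF from $\Pi$ at each node. Then $\qlz(x^n)$ is the expected product of the probabilities of the phrases. The arithmetic-geometric mean inequality bounds this product from above for every draw. For the lower bound, give each edge of the tree the fraction of the phrases at its parent node that continue along it. These fractions multiply to at least $1/C$ along any phrase; in the example, \texttt{011} receives $\frac56\cdot\frac35\cdot\frac13=\frac16$. With probability at least $\delta^C$, the draw gives every edge at least $\beta$ times its fraction. Finally $C=o(n)$, and $\beta$ can be taken close to $1$.

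\begin{remark}
The LZ78 code spends $\lceil\log(jA)\rceil$ bits on the $j$th phrase \cite{ZL78}. Since $(C/e)^C\le C!\le C^C$, its length is $C\log C+O(C\log(2A))$. By the bound on $C$ in Corollary~\ref{cor:count}, the limit \eqref{eq:limit} therefore also holds with the actual codelength in place of $C\log C$.
\end{remark}

\section{Universality of the LZ78 Family}\label{sec:universal}
\subsection{Finite-State SPAs}
\begin{definition}[Finite-State Log Loss]
An $M$-state SPA $r$ is given by an initial state $s_1\in\{1,\dots,M\}$ and maps $f,g$, through $r(\cdot|x^{t-1})=f(s_t)$ and $s_{t+1}=g(s_t,x_t)$. Let $\lambda_M(x^n)$ be the minimum of $\frac1n\log(1/r(x^n))$ over all $M$-state SPAs, and let
\[
\lambda(\xv)=\lim_{M\to\infty}\limsup_{n\to\infty}\lambda_M(x^n).
\]
\end{definition}

\subsection{Comparison with Finite-State SPAs}
The second assertion below is the universality theorem of \cite{SW}. The proof does not need the equivalence of $\lambda(\xv)$ with Markov log loss and compressibility, and we do not reprove that equivalence.

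\begin{theorem}\label{thm:universal}
Let $\supp(\Pi)=\Mcal(\Acal)$. For every $M$,
\[
\limsup_{n\to\infty}\max_{x^n}\left(\frac1n\log\frac1{\qlz(x^n)}-\lambda_M(x^n)\right)\le0.
\]
In particular, $\limsup_{n\to\infty}\frac1n\log(1/\qlz(x^n))\le\lambda(\xv)$ for every individual sequence $\xv$.
\end{theorem}

\begin{proof}
Let $r$ be an $M$-state SPA, and let $r_s(u)$ be the probability it assigns to the word $u$ when started in state $s$. The function $P=\sum_s r_s$ sums to $M$ over the words of each length. Whatever the state at the start of each phrase, $r(x^n)\le\prod_jP(Z_j)$. Lemma~\ref{lem:ziv} and the lower bound in \eqref{eq:sandwich} now give
\[
\frac1n\log\frac{r(x^n)}{\qlz(x^n)}\le2\log\frac1\beta+\frac Cn\log\frac{2M}{(1-\beta)\delta}.
\]
The right side does not depend on $r$, and its last term tends to $0$ uniformly in $x^n$ by Corollary~\ref{cor:count}. Letting $\beta\to1$ proves the first assertion. The second follows by letting $M\to\infty$.
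\end{proof}

\section{Conclusion}\label{sec:conclusion}
We proved the codelength correspondence and the universality theorem of \cite{SW} for all priors of full support. Each side of the correspondence rests on one property of the parsing. The probability cannot be much larger than $C^{-C}$ because the phrases are essentially distinct. It cannot be much smaller because the phrases have only $C$ prefixes in all, so only $C$ parameters have to be drawn well. The prior enters the bounds through the single constant $\delta$.

\appendices
\section{Proofs: Correspondence of Log Loss and Codelength}\label{app:main}
\subsection{Two Lemmas}
\begin{lemma}[A Form of Ziv's Inequality]\label{lem:ziv}
Let $P:\Acal^*\to[0,\infty)$ satisfy $\sum_{|u|=\ell}P(u)\le M$ for every $\ell\ge0$. Then, for every $x^n$ and $\beta\in(0,1)$,
\[
\prod_{j=1}^CP(Z_j)\le\Big(\frac{2M}{(1-\beta)C}\Big)^{C}\beta^{-n}.
\]
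\end{lemma}

\begin{proof}
The lengths of the phrases add up to $n$. By the arithmetic-geometric mean inequality and (P1),
\[
\Big(\beta^n\prod_{j=1}^CP(Z_j)\Big)^{1/C}
\le\frac1C\sum_{j=1}^C\beta^{|Z_j|}P(Z_j)
\le\frac2C\sum_{\ell\ge0}\beta^\ell M
=\frac{2M}{(1-\beta)C}.\qedhere
\]
\end{proof}

\begin{corollary}[Number of Phrases; cf.\ \cite{ZL78}]\label{cor:count}
For $n\ge2$ and every $x^n$, we have $C\le\max\{4\sqrt n,\ 2n\log(2A)/\log n\}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:ziv} with $P(u)=A^{-|u|}$, $M=1$ and $\beta=\frac12$ reads $C\log(C/4)\le n\log(2A)$. If $C>4\sqrt n$, then $\log(C/4)>\frac12\log n$.
\end{proof}

\begin{lemma}[Prior Mass]\label{lem:mass}
Let $\supp(\Pi)=\Mcal(\Acal)$ and $\beta\in(0,1)$. There is $\delta>0$ such that $\Pi\{\theta:\theta\ge\beta p\}\ge\delta$ for every vector $p\ge0$ with $\sum_ap[a]\le1$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge A/(1-\beta)$. Round each coordinate of $\beta p$ up to a multiple of $1/k$, and call the result $v$. Then $\sum_av[a]<\beta+A/k\le1$. Hence $\{\theta\in\Mcal(\Acal):\theta[a]>v[a]\text{ for all }a\}$ is nonempty and relatively open, so it has positive mass. It is contained in $\{\theta:\theta\ge\beta p\}$. Only finitely many $v$ can occur, and we take $\delta$ to be the least of the corresponding masses.
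\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Theta=(\Theta_z)_{z\in\Acal^*}$ be independent with law $\Pi$, and put
\[
P_\Theta(u)=\prod_{i=1}^{|u|}\Theta_{u^{i-1}}[u_i].
\]
For each value of $\Theta$, this is a PMF on the words of any given length. Grouping the symbols of $x^n$ first by context and then, using independence, by phrase, we get
\begin{equation}\label{eq:mixture}
\qlz(x^n)=\prod_{z\in\Zcal}q^\Pi(\Ycal\{x^n,z\})
=\prod_{z\in\Zcal}\Ebb\prod_{t:\,z_t=z}\Theta_z[x_t]
=\Ebb\prod_{j=1}^CP_\Theta(Z_j).
\end{equation}

\textbf{Upper bound}: Apply Lemma~\ref{lem:ziv} with $M=1$ inside the last expectation. This gives the right inequality of \eqref{eq:sandwich}.

\textbf{Lower bound}: Let $K(u)$ be the number of indices $j\le C$ such that $Z_j$ begins with $u$. Then $K(\emptyset)=C$, and $K(z)\ge1$ for $z\in\Zcal$ by (P2). For $z\in\Zcal$, define
\[
p_z[a]=\frac{K(za)}{K(z)}.
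\]
A phrase begins with $za$ for at most one $a$, so $\sum_ap_z[a]\le1$. By Lemma~\ref{lem:mass} and independence, the event that $\Theta_z\ge\beta p_z$ for all $z\in\Zcal$ has probability at least $\delta^C$. On this event, by (P2), every phrase $u=Z_j$ satisfies
\begin{equation}\label{eq:telescope}
P_\Theta(u)\ge\beta^{|u|}\prod_{i=1}^{|u|}\frac{K(u^i)}{K(u^{i-1})}=\beta^{|u|}\,\frac{K(u)}{C}\ge\frac{\beta^{|u|}}{C}.
\end{equation}
Multiplying over the phrases and using \eqref{eq:mixture} gives $\qlz(x^n)\ge\delta^C\beta^nC^{-C}$, the left inequality of \eqref{eq:sandwich}.

\textbf{The limit}: Taking logarithms in \eqref{eq:sandwich},
\begin{equation}\label{eq:error}
\left|\frac1n\log\frac1{\qlz(x^n)}-\frac{C\log C}{n}\right|
\le\log\frac1\beta+\frac Cn\log\max\Big\{\frac1\delta,\frac2{1-\beta}\Big\}.
\end{equation}
For fixed $\beta$, the last term tends to $0$ uniformly in $x^n$ by Corollary~\ref{cor:count}. Letting $\beta\to1$ proves \eqref{eq:limit}.\hfill$\square$

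\section{Further Consequences of the Proof}\label{app:further}
Neither result of this appendix is used above. The first recovers the rate that the appendix of \cite{SW} yields for priors with a density bounded away from zero.

\begin{corollary}[Rate of Convergence]
Let $A\ge2$, and suppose that $\Pi$ dominates $\kappa$ times the uniform distribution on $\Mcal(\Acal)$, for some $\kappa\in(0,1]$. Then, for $n\ge4$ and every $x^n$, the left side of \eqref{eq:error} is at most
\[
\frac{2}{\log n}+\frac Cn\Big(A\log\log n+\log\frac2\kappa\Big)
=O\Big(\frac{A\log A\,\log\log n}{\log n}\Big),
\]
where the implied constant depends only on $\kappa$.
\end{corollary}

\begin{proof}
Given $p$ as in Lemma~\ref{lem:mass}, choose a PMF $p'\ge p$. The set $\{\theta:\theta\ge\beta p\}$ contains $\beta p'+(1-\beta)\Mcal(\Acal)$, which fills a fraction $(1-\beta)^{A-1}$ of the simplex. So we may take $\delta=\kappa(1-\beta)^{A-1}$. Put $\beta=1-1/\log n$ in \eqref{eq:error}, note that $\log(1/\beta)\le2(1-\beta)$ for $\beta\in[\frac12,1]$, and apply Corollary~\ref{cor:count}.
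\end{proof}

The second shows that the argument also applies when the nodes run SPAs that are not mixtures, as in the LZ78 transform of \cite{Ding}.

\begin{corollary}[Other SPAs at the Nodes]
Let $L(y^m)=\max_{\theta\in\Mcal(\Acal)}\prod_i\theta[y_i]$. Let $q_0$ be an SPA that gives every word positive probability and satisfies $\max_{y^m}|\log(q_0(y^m)/L(y^m))|=o(m)$. Then \eqref{eq:limit} holds for the SPA that runs a separate copy of $q_0$ at each node.
\end{corollary}

\begin{proof}
For each $\beta\in(0,1)$, the hypothesis gives $B<\infty$ such that $|\log(q_0(y)/L(y))|\le|y|\log(1/\beta)+B$ for all words $y$. Summing over the nodes, the log probability of $x^n$ is within $n\log(1/\beta)+BC$ of the logarithm of
\[
\prod_{z\in\Zcal}L(\Ycal\{x^n,z\})=\max_{\theta}\prod_{j=1}^CP_\theta(Z_j),
\]
where the maximum is over all families $\theta=(\theta_z)$ of PMFs. Lemma~\ref{lem:ziv} with $M=1$ bounds this maximum from above. Choosing $\theta_z\ge p_z$ and using \eqref{eq:telescope} with $\beta$ replaced by $1$ shows that it is at least $C^{-C}$. The limit follows as after \eqref{eq:error}.
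\end{proof}

\end{document}
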